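\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
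\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Minimax regression over an arbitrary model]{Minimax regression over an arbitrary model under heteroscedastic and heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fixed-design regression with independent centred errors whose $p$-th absolute moments, $p\in[1,2]$, are only bounded on average. We show that the minimax $\ell_1$-risk over a model is governed by its local $\ell_1$-entropy. For an arbitrary model, we construct an estimator that uses neither $p$ nor the noise level and satisfies an oracle inequality, and we prove a lower bound in terms of the same entropy. On every star-shaped model the estimator is minimax within a factor of order $(\log n)^{1-1/p}$. No estimator that is robust to misspecification can guarantee a factor of smaller order. On convex models, the logarithm disappears under a mild growth condition on the entropy. In particular, a convex model with entropy of order $\delta^{-\alpha}$ has a minimax risk of order $(\sigma^{q}/n)^{1/(q+\alpha)}$, where $\sigma$ is the noise level and $q=p/(p-1)$. The lower bounds rest on an inequality between mutual information and $\ell_1$-entropy which holds on all convex sets, with no condition on likelihood ratios.
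\end{abstract}
\maketitle

\section{Introduction}
We observe
\[
Y_i=f\et(x_i)+\xi_i\quad\text{for } i\in\{1,\ldots,n\},
\]
where the $x_i$ are deterministic and the errors $\xi_i$ are independent and centred. Their distributions are unknown, and may vary with $i$ and with $f\et$. We measure the size of the errors and the quality of an estimator by
\[
\sigma_p=\Big(\frac1n\sum_{i=1}^n\E|\xi_i|^p\Big)^{1/p},\quad p\in[1,2],\qquad\text{and}\qquad
\ell(f,g)=\frac1n\sum_{i=1}^n|f(x_i)-g(x_i)|.
\]
Throughout, $s=1-1/p\in[0,1/2]$.

In this framework, \citet{BM} proposed to replace least squares over a model $\cF$ by an estimator based on sign tests. They bounded its risk by
\begin{equation}\label{eq-BM}
3\ell(f\et,\overline f)+C\sigma_p\Big(\frac{d(\overline f)}{n}\Big)^{s}\quad\text{for all $\overline f\in\cF$ and $p\in[1,2]$,}
\end{equation}
where $d(\overline f)$ is a VC-dimension that they call the degree of $\overline f$. This bound is effective when the elements of small degree approximate $\cF$ well, as happens under univariate shape constraints. It leaves two questions open. What is the smallest risk that can be achieved on a given model? Is there one procedure that achieves it on every model? The estimator of Baraud and Maillard is not such a procedure: we shall see that it is inconsistent on a Sobolev ellipsoid.

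We answer both questions, up to a logarithmic factor which is unavoidable in general and absent for regular convex models. Let $D(\delta)$ be the local entropy of $\cF$ for $\ell$ at scale $\delta$, and let $\eps_p(\sigma)$ be the solution of
\begin{equation}\label{eq-LC}
\delta=\sigma\Big(\frac{D(\delta)}{n}\Big)^{s}.
\end{equation}
Precise definitions are given in Section~\ref{sect-main}. We construct an estimator $\widehat f$, depending on $\cF$ only, and prove the following.
\begin{enumerate}[label=(\roman*)]
\item For every model, $\widehat f$ satisfies an oracle inequality involving a pointwise version of $\eps_p$. It also satisfies \eqref{eq-BM}, with $4$ in place of $3$. A lower bound holds for every model and around each of its points, at a noise level which is larger by a factor of order $(\log n)^s$ (Theorems~\ref{thm-up} and~\ref{thm-low}).
\item On every star-shaped model, both the minimax risk under the constraint $\sigma_p\le\sigma$ and the maximal risk of $\widehat f$ lie between $c\eps_p(\sigma)/\log^s(en)$ and $C\eps_p(\sigma)$. This covers all the shape constraints considered by Baraud and Maillard. No estimator that is robust to misspecification, or that is near-minimax for $p=1$, can guarantee a ratio to the minimax risk of smaller order (Theorems~\ref{thm-star} and~\ref{thm-sharp}).
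\item On a convex model, $\log(en)$ can be replaced by
\[
\int_0^1\log\frac{eD(t\delta)}{D(\delta)}\,dt\quad\text{with $\delta=\eps_p(\sigma)/2$,}
\]
which is bounded under very weak regularity (Theorem~\ref{thm-convex}). Even without regularity, any polynomial rate that some estimator achieves on a convex model is achieved by $\widehat f$, with no logarithmic loss (Corollary~\ref{cor-poly}).
\end{enumerate}

For $p=2$, \eqref{eq-LC} has the form of the equation that \citet{LeCam}, \citet{Birge83} and \citet{YB} used to describe minimax rates. In their theory the loss is tied to the Hellinger distance or to the Kullback--Leibler divergence of a known family of distributions. For the quadratic loss and Gaussian or sub-Gaussian errors, characterisations by local entropy were obtained by \citet{Neykov} on convex sets and by \citet{PN} on star-shaped classes. The closest result for heavy tails is that of \citet{LN}. They treat the $L_2$-loss in random design, with contamination, when the conditional variances are bounded by a known constant and the increments of the model satisfy a Bernstein condition. Their entropic lower bound comes from a Gaussian submodel. \citet{PPN} deal with repeated observations of a heavy-tailed vector, while \citet{HW} and \citet{KP} study least squares. More recent work on the estimator of Baraud and Maillard compares it with least squares \citep{B26} and extends it to random design \citep{LHJ}.

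Upper bounds by $L_1$-entropy go back to \citet{Y85} for densities, and to \citet{Y89} and \citet{HeW} in regression. Our estimator combines their use of nets with the selection rule of the T-estimators of \citet{Birge06}; nets at all scales are also used by \citet{Neykov}. The main novelty of this paper is the converse. In density estimation, a large $L_1$-entropy does not imply a large risk, and \citet{LB} showed that learnability has no finitary characterisation. In our setting, the Gaussian argument does not apply to a general model, since it involves a Euclidean norm that need not be comparable with $\ell$. We use centred Poisson errors instead. They turn the observation into a sample of signed coordinates, as in Maurey's empirical method \citep{Pisier}, and we then bound the information carried by this sample.

Two limitations should be kept in mind. The errors in our lower bounds are heteroscedastic, so the minimax risk for i.i.d.\ errors may be smaller. Besides, we make no claim about the cost of computing $\widehat f$.

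The paper is organised as follows. Section~\ref{sect-frame} describes the estimator, Section~\ref{sect-main} contains the main results and Section~\ref{sect-appl} their applications. The information inequality is established in Section~\ref{sect-info}. Theorems~\ref{thm-up} and~\ref{thm-low} are proven in Section~\ref{sect-pf} and the remaining results in Section~\ref{sect-other}.

The letters $c,C$ denote positive numerical constants that may change from line to line. They do not depend on $n$, $\cF$, $p$ or $\sigma$. We write $|u|_r$ for the $\ell_r$-norm of a vector $u$, $u\cdot v$ for the usual inner product and $(e_i)$ for the canonical basis. The function $\sgn$ acts coordinatewise, with $\sgn 0=0$. By convention, $\sup\varnothing=0$ and $0^0=0$.

\section{The statistical framework and the construction of the estimator}\label{sect-frame}
\subsection{The setting}
We identify a function with the vector of its values at the design points. A \emph{model} is then any nonempty subset $\cF$ of $\R^n$. It is \emph{star-shaped} if, for some $f_0\in\cF$, it contains all the segments joining $f_0$ to its points. We denote by $B(f,r)$ the closed $\ell$-ball with centre $f$ and radius $r$. A set is \emph{$\delta$-separated} if its distinct points are at distance larger than $\delta$.

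For an estimator $\widetilde f$ and $\sigma>0$, we set
\[
R_p(\widetilde f,\cF,\sigma)=\sup\E\,\ell(f\et,\widetilde f)\quad\text{and}\quad R_p(\cF,\sigma)=\inf_{\widetilde f}R_p(\widetilde f,\cF,\sigma).
\]
The supremum runs over $f\et\in\cF$ and over all independent centred errors with $\sigma_p\le\sigma$. The estimators in the infimum may depend on $p$ and $\sigma$.

\begin{df}[Baraud and Maillard]
The degree $d(f)$ of $f\in\cF$ is the least integer $d\ge1$ such that the two classes of sets $\{\{i:g_i>f_i\},\,g\in\cF\}$ and $\{\{i:g_i<f_i\},\,g\in\cF\}$ have VC-dimension at most $d$. We set $\cO(d)=\{f\in\cF:d(f)\le d\}$, so that $\cO(n)=\cF$.
\end{df}

\subsection{Construction of the estimator}
To compare two candidates, we first round them at a scale proportional to their distance. The rounding is chosen so as not to increase degrees.

Let $k\in\Z$, $\delta_k=2^k$ and $\cN_{k,0}=\varnothing$. For $d=1,\ldots,n$, let $\cN_{k,d}$ be a maximal $\delta_k$-separated subset of $\cO(d)$ that contains $\cN_{k,d-1}$. We set $\cN_k=\cN_{k,n}$. By maximality, we may associate with each $f\in\cF$ a point $\pi_kf\in\cN_k$ such that
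\begin{equation}\label{eq-pi}
\ell(f,\pi_kf)\le\delta_k\quad\text{and}\quad d(\pi_kf)\le d(f).
\end{equation}
The set $\cF_0=\bigcup_k\cN_k$ is countable. For distinct $f,g\in\cF_0$, let $k=k(f,g)$ be the integer for which $48\delta_k<\ell(f,g)\le96\delta_k$, and set
\[
T(f,g)=\frac1n\,\sgn(\pi_kf-\pi_kg)\cdot\Big(\frac{f+g}{2}-Y\Big).
\]
A nonnegative value of $T(f,g)$ speaks in favour of $g$. We define
\[
\rho(f)=\sup\{\ell(f,g):\ g\in\cF_0\setminus\{f\},\ T(f,g)\ge0\}.
\]
Since $T(g,f)=-T(f,g)$, we have $\ell(f,g)\le\max\{\rho(f),\rho(g)\}$ on $\cF_0$.

When $\inf\rho<+\infty$, let $f^{(j)}$ be the first element of a fixed enumeration of $\cF_0$ for which $\rho(f^{(j)})\le\inf\rho+1/j$. Then $\ell(f^{(j)},f)\le\rho(f)+1/j$ for all $f\in\cF_0$, so this sequence is bounded. We define $\widehat f$ as its smallest cluster point in the lexicographic order. When $\inf\rho=+\infty$, $\widehat f$ is a fixed element of $\cF$. In both cases $\widehat f$ is measurable, lies in the closure of $\cF$, and satisfies
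\begin{equation}\label{eq-hat}
\ell(\widehat f,f)\le\rho(f)\quad\text{for all } f\in\cF_0.
\end{equation}

\subsection{A comparison with unrounded tests on an example}
The estimator of Baraud and Maillard minimises over $\cF$, within a tolerance $\mathfrak c\ge0$, the criterion $S(f)=\sup_{g\in\cF}\sgn(f-g)\cdot(f-Y)$. On a smooth body, there are so many sign vectors that it estimates medians instead of means.

\begin{prop}
Let $\cF=\{f:\ n^{-1}\sum_{i\le n} f_i^2+n\sum_{i<n}(f_{i+1}-f_i)^2\le1\}$ and let the $Y_i$ be i.i.d.\ Bernoulli variables with mean $1/4$, so that $f\et\equiv1/4\in\cF$. Any estimator $\widetilde f\in\cF$ with $S(\widetilde f)\le\inf_\cF S+\mathfrak c$ satisfies $\E\,\ell(f\et,\widetilde f)\ge1/8-(6+\mathfrak c)/n$.
\end{prop}
\begin{proof}
The elements of $\cF$ have total variation at most $1$ and are bounded by $2$. Let $f\in\cF$. Since $\cF$ is an ellipsoid, there is $w\ne0$ such that $f-\lambda v\in\cF$ for small $\lambda>0$ whenever $w\cdot v>0$. We obtain such a $v$ by changing a single coordinate of $f-Y$. Hence $S(f)\ge n\ell(f,Y)-6$. As $S(0)\le n\ell(0,Y)$, we get $\ell(\widetilde f,Y)\le\ell(0,Y)+(6+\mathfrak c)/n$. The result follows from the triangle inequality, since $\E\,\ell(f\et,Y)=3/8$ and $\E\,\ell(0,Y)=1/4$.
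\end{proof}
This model has entropy at most $C/\delta$. By Theorem~\ref{thm-up} below, the risk of $\widehat f$ is therefore at most $Cn^{-1/3}$.

\section{Local entropy and main results}\label{sect-main}
\subsection{Local entropy}
Let $H(\cG,\delta)$ be the logarithm of the largest cardinality of a $\delta$-separated subset of $\cG$.
\begin{df}
For $f\in\cF$ and $\delta,\sigma>0$, we set
\begin{align*}
D(f,\delta)&=H\big(\cF\cap B(f,100\delta),\delta\big),&D(\delta)&=\sup_{f\in\cF}D(f,\delta),\\
\eps_p(f,\sigma)&=\sup\Big\{\delta>0:\ \delta\le\sigma\Big(\frac{D(f,\delta)}n\Big)^s\Big\},&\eps_p(\sigma)&=\sup_{f\in\cF}\eps_p(f,\sigma).
\end{align*}
\end{df}
A comparison of volumes gives $D(f,\delta)\le n\log201$. In particular, the supremum defining $D(\delta)$ is attained.

\subsection{The results for an arbitrary model}
\begin{thm}\label{thm-up}
There is a numerical constant $\kappa\ge1$ with the following property. For every model $\cF$, all $f\et\in\R^n$, $\overline f\in\cF$ and $p\in[1,2]$, and every $\sigma>0$ such that $\sigma_p\le\sigma$,
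\[
\E\,\ell(f\et,\widehat f)\le4\ell(f\et,\overline f)+C\min\Big\{\eps_p(\overline f,\kappa\sigma)+\frac{\sigma}{n^s},\ \sigma\Big(\frac{d(\overline f)}{n}\Big)^s\Big\}.
\]
\end{thm}
Because of the second term in the minimum, $\widehat f$ inherits, up to constants, all the risk bounds that Baraud and Maillard derive from \eqref{eq-BM}. The first term is the one that has a converse.

When $D(f,\delta)>0$, let $\cK(f,\delta)$ be the convex hull of $\cF\cap B(f,100\delta)$ and
\[
\Lambda(f,\delta)=\int_0^1\log\Big(e+\frac{H(\cK(f,\delta),t\delta)}{D(f,\delta)}\Big)dt.
\]
Comparing volumes again, $H(\cK(f,\delta),t\delta)\le n\log(201/t)$. Jensen's inequality and the bound $D(f,\delta)\ge\log2$ give
\begin{equation}\label{eq-Lam}
1\le\Lambda(f,\delta)\le\log\Big(e+\frac{7n}{D(f,\delta)}\Big)\le3\log(en).
\end{equation}

\begin{thm}\label{thm-low}
There is a numerical constant $\kappa'\ge1$ with the following property. For every model $\cF$, all $p\in[1,2]$, and all $f\in\cF$ and $\delta>0$ with $D(f,\delta)>0$,
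\[
R_p\big(\cF\cap B(f,100\delta),\sigma\big)\ge\frac\delta8\quad\text{as soon as}\quad\sigma\ge\kappa'\delta\Big(\frac{n\Lambda(f,\delta)}{D(f,\delta)}\Big)^s.
\]
\end{thm}

We apply this result and \eqref{eq-Lam} to the values of $\delta$ in the definition of $\eps_p(f,\sigma)$. Together with Theorem~\ref{thm-up}, this gives the following corollary.
\begin{cor}\label{cor-all}
For every model $\cF$, all $f\in\cF$, $p\in[1,2]$ and $\sigma>0$,
\[
R_p\big(\cF\cap B(f,100\,\eps_p(f,\sigma)),\,C\sigma\log^s(en)\big)\ge\eps_p(f,\sigma)/8.
\]
Consequently, $R_p(\widehat f,\cF,\sigma)\le C\big[R_p(\cF,C\sigma\log^s(en))+\sigma n^{-s}\big]$.
\end{cor}
The radius $\eps_p(f,\sigma)$ thus measures the difficulty of the problem near $f$, even for a statistician who knows $p$, $\sigma$ and a small ball containing $f\et$.

\subsection{Star-shaped models}
For these models the logarithm can be moved from the noise level to the risk, and the term $\sigma n^{-s}$ can be dropped.
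\begin{thm}\label{thm-star}
If $\cF$ is star-shaped, then for all $p\in[1,2]$ and $\sigma>0$,
\[
\frac{c\,\eps_p(\sigma)}{\log^s(en)}\le R_p(\cF,\sigma)\le R_p(\widehat f,\cF,\sigma)\le C\eps_p(\sigma).
\]
\end{thm}

One may wonder whether a better estimator would be minimax within a constant factor. To answer this, let us call an estimator $\widetilde f$ \emph{$A$-stable} on $\cF$ if it has at least one of the following properties.
\begin{enumerate}[label=(\alph*)]
\item $R_1(\widetilde f,\cF,\sigma)\le A\sigma$ for all $\sigma>0$.
\item In the absence of errors, $\E\,\ell(f\et,\widetilde f)\le A\,\ell(f\et,\cF)$ for all $f\et\in\R^n$, where $\ell(f\et,\cF)=\inf_{f\in\cF}\ell(f\et,f)$.
\end{enumerate}
The estimator $Y$ shows that $R_1(\cF,\sigma)\le\sigma$. Hence (a) holds for any estimator that is minimax within a factor $A$ when $p=1$. Property (b) is the noiseless case of an oracle inequality. By Theorem~\ref{thm-up}, $\widehat f$ is $4$-stable.

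\begin{thm}\label{thm-sharp}
For all $n\ge3$ and $A\ge1$, there is a star-shaped model $\cF\subset\R^n$ with the following property. For each $p\in[1,2]$ there is $\sigma>0$ such that every $A$-stable estimator $\widetilde f$ satisfies
\[
R_p(\widetilde f,\cF,\sigma)\ge\frac{\log^s(en)}{128A}\,R_p(\cF,\sigma)>0.
\]
\end{thm}
The factor $\log^s(en)$ is therefore the exact worst-case price of robustness to misspecification. It is also the exact worst-case price of adapting to $p$ while remaining minimax at $p=1$.

\subsection{Convex models}
When $\cF$ is star-shaped, $D$ is nonincreasing (see Section~\ref{sect-pfstar}). For $D(\delta)>0$ we set
\[
\Lambda(\delta)=\int_0^1\log\frac{eD(t\delta)}{D(\delta)}\,dt\ge1.
\]
\begin{thm}\label{thm-convex}
If $\cF$ is convex, then for all $p\in[1,2]$, $\sigma>0$ and $\delta>0$ with $D(\delta)>0$,
\[
R_p(\cF,\sigma)\ge c\min\Big\{\delta,\ \sigma\Big(\frac{D(\delta)}{n\Lambda(\delta)}\Big)^s\Big\}.
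\]
In particular, if $\cF$ has more than one point and $\eps=\eps_p(\sigma)$,
\[
c\,\Lambda(\eps/2)^{-s}\,\eps\le R_p(\cF,\sigma)\le R_p(\widehat f,\cF,\sigma)\le C\eps.
\]
\end{thm}
If $D(t\delta)\le At^{-\alpha}D(\delta)$ for $t\in(0,1]$, then $\Lambda(\delta)\le1+\alpha+\log A$. The quantity $\Lambda(\delta)$ stays bounded even when $D(t\delta)/D(\delta)$ grows like $\exp(t^{-\beta})$ with $\beta<1$. In all these cases, \eqref{eq-LC} gives the minimax risk up to constants. Example~\ref{exa-had} in Section~\ref{sect-other} shows that some growth condition is needed for this. None is needed for the next result.

\begin{cor}\label{cor-poly}
Let $\cF$ be convex, $p\in(1,2]$, $\alpha\ge0$ and $\gamma=1/(1+\alpha s)$. Set $M=\sup_{\delta>0}\delta^\alpha D(\delta)\in[0,+\infty]$. Then
\[
\frac{c\,M^{\gamma s}}{\sqrt{1+\alpha}}\le\sup_{\sigma>0}\frac{R_p(\cF,\sigma)}{(\sigma n^{-s})^\gamma}\le\sup_{\sigma>0}\frac{R_p(\widehat f,\cF,\sigma)}{(\sigma n^{-s})^\gamma}\le CM^{\gamma s}.
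\]
\end{cor}
On a convex model, a polynomial bound on the risk, valid at all noise levels, is thus equivalent to a polynomial bound on the local entropy. Since $M$ does not involve $p$, such a risk bound for one value of $p$ yields one for every other value. We finally state a version in terms of the global entropy.

\begin{cor}\label{cor-ent}
Let $\cF$ be convex, $p\in(1,2]$, $q=p/(p-1)$, $a,A,\alpha>0$ and
\[
\delta_0=(\sigma^q/n)^{1/(q+\alpha)}.
\]
Assume that $H(\cF,\delta)\le A\delta^{-\alpha}$ for all $\delta>0$ and that $H(\cF,\delta_0)\ge a\delta_0^{-\alpha}$. Then $R_p(\cF,\sigma)/\delta_0$ and $R_p(\widehat f,\cF,\sigma)/\delta_0$ lie between two positive numbers that depend only on $(a,A,\alpha)$.
\end{cor}

\section{From entropy to risk bounds}\label{sect-appl}
\subsection{Linear spaces}
If $\cF$ is a subspace of $\R^n$ with dimension $d\ge1$, then $D(\delta)$ does not depend on $\delta$ and lies between $d\log100$ and $d\log201$. Hence $\Lambda(\delta)=1$, and $R_p(\cF,\sigma)$ is of order $\sigma(d/n)^s$. The bound of Baraud and Maillard for linear models is therefore of optimal order for every subspace and every $p$.

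\subsection{Multivariate convex regression}
Let $\cF$ consist of the convex functions on $[0,1]^\frm$ that are bounded by $1$ and $1$-Lipschitz. Their entropy for the supremum norm is at most $A(\frm)\delta^{-\frm/2}$ \citep{Bron}. By Corollary~\ref{cor-poly}, for every design and $p\in(1,2]$,
\[
R_p(\widehat f,\cF,\sigma)\le C(\frm)\,(\sigma^q/n)^{2/(2q+\frm)}.
\]
On a regular grid, this is the minimax rate for fixed $\sigma$ and large $n$. Indeed, add to a fixed strictly convex quadratic function, on any subfamily of about $h^{-\frm}$ disjoint cubes of side $h$, a smooth bump whose height is a small multiple of $h^2$. When $hn^{1/\frm}$ is large, the Varshamov--Gilbert lemma gives $H(\cF,c(\frm)h^2)\ge c(\frm)h^{-\frm}$. Corollary~\ref{cor-ent} uses this with $h$ of order $n^{-1/(2q+\frm)}$, which is in this range.

For $p=2$ we recover the rate $n^{-2/(\frm+4)}$ in every dimension. For comparison, least squares misses this rate for the quadratic loss when $\frm\ge5$, even with Gaussian errors \citep{KGGS}.

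\subsection{Monotone single index model}
Let $\cS$ be the set of functions $x\mapsto\phi(\theta\cdot x)$ on $\R^\frm$, with $\phi$ monotone and $\theta\in\R^{\frm}$ a unit vector. For a regression function in $\cS$ whose values lie in an interval of length $V$, the leading term in the bound of Baraud and Maillard is $\sigma^{1/(1+s)}(\frm V/n)^{s/(1+s)}$. The next result removes the dimension from this term.

\begin{cor}
Let $\widehat f$ be built on $\cS$. If $f\et\in\cS$ takes its values in an interval of length $V$ and $\sigma_p\le\sigma$, then for every design
\[
\E\,\ell(f\et,\widehat f)\le C\Big[\sigma^{\frac1{1+s}}\Big(\frac Vn\Big)^{\frac s{1+s}}+\sigma\Big(\frac{\frm\log(en)}{n}\Big)^s\Big].
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm-up}, it suffices to show that $D(f\et,\delta)\le C[V/\delta+\frm\log(en)]$. A family of $N$ linear forms on $\R^\frm$ has at most $(2N+1)^\frm$ sign patterns. Applying this to the forms $\theta\mapsto\theta\cdot(x_i-x_j)$, we see that every $g\in\cS$ is nondecreasing along one of at most $n^{2\frm}$ orderings of the design points. Fix such an ordering and a nondecreasing $g\in B(f\et,100\delta)$.

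Write $g=g_0+g_+-g_-$, where $g_0$ is $g$ clipped to the interval of length $V$ and $g_\pm$ are the two overshoots. The possible $g_0$ are covered by $e^{CV/\delta}$ balls of radius $\delta/6$ \citep[Theorem~2.7.5]{VW}.

The vector $g_+$ is nonnegative and nondecreasing, with $\ell(g_+,0)\le100\delta$. Thus $g_+=100\delta\sum_j\lambda_jv_j$ with $\lambda_j\ge0$ and $\sum_j\lambda_j\le1$, where $v_j$ is $n/j$ times the indicator of the last $j$ points. For $j\le j'$, $\ell(v_j,v_{j'})=2(1-j/j')$. Rounding $j$ to a geometric grid, we find that $g_+$ is within $\delta/12$ of the ball of radius $100\delta$ in a fixed subspace of dimension at most $C\log(en)$. The possible $g_+$ are therefore covered by $(en)^C$ balls of radius $\delta/6$, and so are the possible $g_-$. We conclude by noting that a ball of radius $\delta/2$ contains at most one point of a $\delta$-separated set.
\end{proof}

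\section{Bounding the information on a convex set}\label{sect-info}
For $\theta\in\R^n$ with $|\theta|_1\le1$, let $P_\theta$ be the distribution on $\{0,\pm e_1,\ldots,\pm e_n\}$ that gives mass $|\theta_i|$ to $\sgn(\theta_i)e_i$ for each $i$ with $\theta_i\neq0$, and the remaining mass to $0$. Its mean is $\theta$. We denote mutual information by $I$.

\begin{prop}\label{prop-info}
Let $K$ be a convex subset of $\{u\in\R^n:|u|_1\le1\}$, and let $h(t)$ be the logarithm of the largest cardinality of a $t$-separated subset of $K$ for $|\cdot|_1$. Let $\theta$ be a random vector with finitely many values in $K$. Given $\theta$, let $X_1,X_2,\ldots$ be i.i.d.\ with distribution $P_\theta$. Then, for a numerical constant $C_0$ and every integer $m\ge1$,
\[
I(\theta;X_1,\ldots,X_m)\le C_0\,\psi(m)\quad\text{where}\quad\psi(m)=m\int_0^1\log\Big(e+\frac{h(t)}m\Big)dt.
\]
\end{prop}

The distributions $P_\theta$ may be mutually singular, and a single draw may carry an information of order $\log n$. The point of the proposition is that, on a convex set of moderate entropy, this cannot persist over many draws. We shall show that the residual of $\theta$ after $j$ draws is nearly dominated by a deterministic vector of small mass. This yields a good prediction of the next draw. The use of a posterior mean after part of the sample is reminiscent of the packing argument of \citet{Haussler}.

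\begin{lem}\label{lem-dom}
Let $j\ge0$, $\mu=\E[\theta\mid X_1,\ldots,X_j]$ and $\Delta=\theta-\mu$. Let $\eta>0$ and
\[
L=1+\Big\lfloor\frac{32\,h(\eta)}{(j+1)\eta^2}\Big\rfloor.
\]
There is a deterministic vector $u\in[0,+\infty)^n$ such that
\[
|u|_1\le10L\eta\quad\text{and}\quad\sum_{i=1}^n\E(|\Delta_i|-u_i)_+\le10\eta.
\]
\end{lem}
\begin{proof}
Let $\Phi$ be the set of vectors $\sgn(a-b)$, where $a,b$ run over a maximal $\eta$-separated subset of $K$. Then $\log|\Phi|\le2h(\eta)$ and
\begin{equation}\label{eq-norming}
|v-w|_1\le\max_{\varphi\in\Phi}\varphi\cdot(v-w)+4\eta\quad\text{for all }v,w\in K.
\end{equation}
We claim that for all $\varphi\in\Phi$ and $\lambda\in\R$,
\begin{equation}\label{eq-subg}
\E\,e^{\lambda\varphi\cdot\Delta}\le e^{4\lambda^2/(j+1)}.
\end{equation}
For $j=0$ this follows from Hoeffding's lemma, since $|\varphi\cdot\theta|\le1$. For $j\ge1$, let $U=\varphi\cdot(\theta-j^{-1}\sum_{l\le j}X_l)$. Hoeffding's lemma, applied conditionally on $\theta$, gives $\E e^{\lambda U}\le e^{\lambda^2/(2j)}$. Since $\varphi\cdot\Delta=U-\E[U\mid X_1,\ldots,X_j]$, the Cauchy--Schwarz and Jensen inequalities yield
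\[
\E\,e^{\lambda\varphi\cdot\Delta}\le\big(\E e^{2\lambda U}\,\E e^{-2\lambda U}\big)^{1/2}\le e^{2\lambda^2/j},
\]
which proves \eqref{eq-subg}.

Let $(\theta^l,\mu^l)$, $l=1,\ldots,L$, be independent copies of $(\theta,\mu)$ and $\Delta^l=\theta^l-\mu^l$. As $K$ is convex, the averages of the $\theta^l$ and of the $\mu^l$ both belong to $K$. We may thus apply \eqref{eq-norming} to them. With \eqref{eq-subg} and the maximal inequality for sub-Gaussian variables, we obtain
\begin{equation}\label{eq-avg}
\E\Big|\frac1L\sum_{l=1}^L\Delta^l\Big|_1\le4\eta+\sqrt{\frac{32\,h(\eta)}{(j+1)L}}\le5\eta.
\end{equation}

Set $u_i=\E\max_{l\le L}|\Delta_i^l|$. For independent Rademacher variables $\epsilon_l$ and real numbers $a_l$, we have $\max_l|a_l|\le\E|\sum_l\epsilon_la_l|$. Since the $\Delta^l_i$ are independent and centred, desymmetrisation gives
\[
u_i\le\E\Big|\sum_l\epsilon_l\Delta^l_i\Big|\le2\,\E\Big|\sum_l\Delta^l_i\Big|.
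\]
By \eqref{eq-avg}, $|u|_1\le10L\eta$.

Finally, fix $i$ and let $M_l=\max_{l'\le l}|\Delta^{l'}_i|$, with $M_0=0$. Taking the copies independent of $\Delta$, the numbers $\E(|\Delta_i|-M_l)_+$ are nonincreasing in $l$. For $l<L$ they equal $\E[M_{l+1}-M_l]$, so the first $L$ of them add up to $u_i$. By Jensen's inequality,
\[
\E(|\Delta_i|-u_i)_+\le\E(|\Delta_i|-M_L)_+\le u_i/L.
\]
It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-info}]
Fix $j\ge0$. For $k\ge1$, let $L_k$ and $u^k$ be given by Lemma~\ref{lem-dom} with $\eta=2^{-k}$. The sequence $(L_k)$ is nondecreasing and $|\mu|_1+|u^k|_1\le6L_k$. Hence the numbers
\[
w_i=\sum_{k\ge1}2^{-k}\,\frac{|\mu_i|+u^k_i}{6L_k}
\]
satisfy $\sum_iw_i\le1$. Let $Q(0)=1/2$ and $Q(e_i)=Q(-e_i)=w_i/4$. This defines a measure of mass at most $1$ which depends only on $X_1,\ldots,X_j$. Since the Kullback--Leibler divergence is nonnegative,
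\[
I(\theta;X_{j+1}\mid X_1,\ldots,X_j)\le\E\log\frac{P_\theta(X_{j+1})}{Q(X_{j+1})}\le\log4+\E Z,
\]
where $Z=(\log(|\theta_i|/w_i))_+$ if $X_{j+1}=\pm e_i$, and $Z=0$ if $X_{j+1}=0$.

Let $z_k=\log(12\cdot2^kL_k)$. If $|\theta_i|>e^{z_k}w_i$, then $|\theta_i|>2(|\mu_i|+u^k_i)$, hence $|\theta_i|\le2(|\Delta_i|-u^k_i)_+$. By Lemma~\ref{lem-dom},
\[
\P(Z>z_k)=\sum_{i=1}^n\E\big[|\theta_i|\1_{|\theta_i|>e^{z_k}w_i}\big]\le20\cdot2^{-k}.
\]
Besides, $z_k\le Ck+\log(1+h(2^{-k})/(j+1))$. We deduce that
\[
\E Z\le z_1+\sum_{k\ge1}z_{k+1}\P(Z>z_k)\le C+40\sum_{k\ge1}2^{-k}\log\Big(1+\frac{h(2^{-k})}{j+1}\Big).
\]
As $h$ is nonincreasing, the last sum is at most $2\int_0^1\log(1+h(t)/(j+1))\,dt$. We add these bounds for $j=0,\ldots,m-1$, using the chain rule for $I$. The result follows since, for $x\ge0$,
\[
\sum_{j=1}^m\log\Big(1+\frac xj\Big)\le\sum_{j=1}^m\Big[\log\frac mj+\log\Big(1+\frac xm\Big)\Big]\le m+m\log\Big(1+\frac xm\Big).\qedhere
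\]
\end{proof}

\section{The proofs of Theorems~\ref{thm-up} and~\ref{thm-low}}\label{sect-pf}
From now on, we divide the observations, the errors and the elements of the model by $n$, and keep the same letters for them. The loss becomes $\ell(f,g)=|f-g|_1$, the factor $1/n$ disappears from $T$, and the constraint $\sigma_p\le\sigma$ reads
\begin{equation}\label{eq-tau}
\sum_{i=1}^n\E|\xi_i|^p\le\tau^p\quad\text{with}\quad\tau=\sigma n^{-s}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-up}}
Let $d\ge1$. We say that a finite nonempty set $\cT\subset\{-1,0,1\}^n$ has \emph{size at most $d$} in either of two cases: when $\log|\cT|\le d$, or when both classes $\{\{i:t_i=1\},\,t\in\cT\}$ and $\{\{i:t_i=-1\},\,t\in\cT\}$ have VC-dimension at most $d$. In both cases,
\begin{equation}\label{eq-rad}
\E\max_{t\in\cT}\Big|\sum_i\epsilon_it_ia_i\Big|\le C\sqrt d\,|a|_2\quad\text{for all }a\in\R^n.
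\end{equation}
In the first case this is the maximal inequality. In the second, it is the classical consequence of Dudley's bound and of the entropy of VC classes \citep[Corollary~2.2.8 and Theorem~2.6.4]{VW}. The next lemma is obtained by truncation, as in \citet{BM}.

\begin{lem}\label{lem-noise}
If the $\xi_i$ are independent, centred and satisfy \eqref{eq-tau}, and if $\cT$ has size at most $d$, then $\E\max_{t\in\cT}|t\cdot\xi|\le\kappa_0\tau d^s$ for a numerical constant $\kappa_0\ge1$.
\end{lem}
\begin{proof}
At the price of a factor $2$, we may replace $\xi_i$ by $\epsilon_i\xi_i$. Let $b=\tau d^{-1/p}$. The terms with $|\xi_i|>b$ contribute at most $b^{1-p}\tau^p=\tau d^s$. By \eqref{eq-rad} and Jensen's inequality, the others contribute at most $C(d\,b^{2-p}\tau^p)^{1/2}=C\tau d^s$.
\end{proof}

We set $\kappa=2\kappa_0$ and
\[
\delta_*=\min\big\{\max\{\eps_p(\overline f,\kappa\sigma),\kappa\tau\},\ \kappa\tau\,d(\overline f)^s\big\}\ge\tau.
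\]
Let $f\in\cF_0$ satisfy $\ell(f,\overline f)\le\delta_*$ and $d(f)\le d(\overline f)$. By \eqref{eq-pi}, such points exist arbitrarily close to $\overline f$. For each $k$ with $\delta_k>\delta_*$, define
\[
\cT_k=\{\sgn(\pi_kf-g):\ g\in\cN_k\cap B(\overline f,100\delta_k)\}\quad\text{and}\quad W_k=\max_{t\in\cT_k}|t\cdot\xi|.
\]
We have $\log|\cT_k|\le D(\overline f,\delta_k)$ and $d(\pi_kf)\le d(\overline f)$. Hence $\cT_k$ has size at most
\[
d_k=\min\{\max\{D(\overline f,\delta_k),1\},\,d(\overline f)\},
\]
and the definition of $\delta_*$ gives $\kappa\tau d_k^s\le\delta_k$.

\medskip\noindent\emph{Control of all the scales at once.} Let $V=\sup_{k:\,\delta_k>\delta_*}(W_k-6\delta_k)_+$. We claim that $\E V\le3\tau$. Write $\xi=\xi'+\xi''$ with $\xi_i'=\xi_i\1_{|\xi_i|\le\tau}-\E[\xi_i\1_{|\xi_i|\le\tau}]$. By \eqref{eq-tau},
\[
\E|\xi''|_1\le2\tau,\qquad\sum_i\E|\xi_i'|^p\le(2\tau)^p,\qquad\sum_i\Var\xi'_i\le\tau^2.
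\]
Let $W_k'=\max_{t\in\cT_k}|t\cdot\xi'|$, so that $W_k\le W_k'+|\xi''|_1$. Lemma~\ref{lem-noise} gives $\E W'_k\le\delta_k$. Since $W_k'$ is $1$-Lipschitz in each $\xi_i'$, the Efron--Stein inequality gives $\Var W'_k\le\tau^2$. Using $(x-a)_+\le x^2/(4a)$ for $a>0$, we get
\[
\E V\le2\tau+\sum_{k:\,\delta_k>\delta_*}\E\big(W_k'-\E W_k'-5\delta_k\big)_+\le2\tau+\sum_{k:\,\delta_k>\delta_*}\frac{\tau^2}{20\delta_k}\le3\tau.
\]

\medskip\noindent\emph{A bound on $\rho(f)$.} Let $g\in\cF_0\setminus\{f\}$ satisfy $T(f,g)\ge0$ and let $k=k(f,g)$. If $\delta_k\le\delta_*$, then $\ell(f,g)\le96\delta_*$. Otherwise $\ell(\pi_kg,\overline f)\le98\delta_k$, so that $t=\sgn(\pi_kf-\pi_kg)$ belongs to $\cT_k$. By \eqref{eq-pi},
\[
t\cdot(f-g)\ge\ell(\pi_kf,\pi_kg)-2\delta_k\ge\ell(f,g)-4\delta_k.
\]
Since $\delta_k<\ell(f,g)/48$, it follows that
\begin{align*}
0\le T(f,g)&=t\cdot(f-f\et)-t\cdot\xi-\tfrac12\,t\cdot(f-g)\\
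&\le\ell(f\et,f)+V+8\delta_k-\tfrac12\ell(f,g)\le\ell(f\et,f)+V-\tfrac13\ell(f,g).
\end{align*}
In all cases, $\rho(f)\le96\delta_*+3\ell(f\et,f)+3V$. By \eqref{eq-hat},
\[
\E\,\ell(f\et,\widehat f)\le4\ell(f\et,f)+96\delta_*+9\tau.
\]
We conclude by letting $f$ tend to $\overline f$.\qed

\subsection{Proof of Theorem~\ref{thm-low}}
Write $D=D(f,\delta)$, $\Lambda=\Lambda(f,\delta)$ and $r=100\delta$. Let $\cG$ be a $\delta$-separated subset of $\cF\cap B(f,r)$ with $\log|\cG|=D$, and let $g$ be uniformly distributed on $\cG$. The vector $\theta=(g-f)/r$ takes its values in the convex set $K=(\cK(f,\delta)-f)/r$. This set lies in the unit ball, and its entropy satisfies $h(t)\le H(\cK(f,\delta),t\delta)$.

Let $m=D/(A\Lambda)$, where $A\ge4$ is a numerical constant to be chosen. Let $X_1,X_2,\ldots$ be as in Proposition~\ref{prop-info}, let $N$ be an independent Poisson variable with mean $m$, and set
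\[
Y=f+\frac rm\sum_{j=1}^NX_j.
\]

\medskip\noindent\emph{The errors are admissible.} Given $g$, we have $Y_i=f_i+(r/m)\sgn(\theta_i)N_i$, where the $N_i$ are independent Poisson variables with means $\lambda_i=m|\theta_i|$. The errors $\xi_i=Y_i-g_i$ are thus independent and centred. By H\"older's inequality,
\[
\E|N_i-\lambda_i|^p\le(\E|N_i-\lambda_i|)^{2-p}(\Var N_i)^{p-1}\le2\lambda_i.
\]
Hence $\sum_i\E|\xi_i|^p\le2r^pm^{1-p}\le(2rm^{-s})^p$. With $\kappa'=200\sqrt A$, the condition on $\sigma$ implies $2rm^{-s}\le\tau$, so \eqref{eq-tau} holds.

\medskip\noindent\emph{The information is small.} The function $\psi$, extended by $\psi(0)=0$, is concave on $[0,+\infty)$. By Proposition~\ref{prop-info} and Jensen's inequality,
\[
I(g;Y)\le I(\theta;N,X_1,\ldots,X_N)\le C_0\E\,\psi(N)\le C_0\psi(m).
\]
Since $e+h/m\le A\Lambda(e+h/D)$,
\[
\psi(m)\le m\big(\log(A\Lambda)+\Lambda\big)\le\frac{2+\log A}{A}\,D.
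\]
We choose $A$ large enough to have $I(g;Y)\le D/4$.

\medskip\noindent\emph{Conclusion.} Given an estimator $\widetilde f$, let $\widetilde g$ be a point of $\cG$ nearest to it. If $D\ge4\log2$, Fano's inequality gives $\P(\widetilde g\ne g)\ge1-(D/4+\log2)/D\ge1/2$. Otherwise $m\le\log2$ and $\P(N=0)\ge1/2$. On this event $Y=f$ whatever $g$, so $\P(\widetilde g\ne g)\ge1/4$. Since $\ell(g,\widetilde f)\ge\delta/2$ when $\widetilde g\ne g$, the Bayes risk is at least $\delta/8$ in both cases.\qed

\section{The other proofs}\label{sect-other}
We keep the normalisation of Section~\ref{sect-pf}.

\subsection{Proof of Theorem~\ref{thm-star}}\label{sect-pfstar}
For $t\in(0,1]$, the map $f\mapsto f_0+t(f-f_0)$ sends $\cF$ into itself and multiplies distances by $t$. Hence $D(t\delta)\ge D(\delta)$ and $R_p(\cF,t\sigma)\ge tR_p(\cF,\sigma)$. The first property implies that
\begin{equation}\label{eq-eps}
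\eps_p(\sigma)=\sup_{\delta>0}\min\{\delta,\tau D(\delta)^s\},\quad\text{whence}\quad\eps_p(\kappa\sigma)\le\kappa\eps_p(\sigma).
\end{equation}
The second, combined with Theorem~\ref{thm-low}, shows that whenever $D(f,\delta)>0$,
\begin{equation}\label{eq-lowstar}
R_p(\cF,\sigma)\ge\frac18\min\Big\{\delta,\ \frac{\tau}{\kappa'}\Big(\frac{D(f,\delta)}{\Lambda(f,\delta)}\Big)^s\Big\}.
\end{equation}
The lower bound follows from \eqref{eq-Lam}, \eqref{eq-eps} and \eqref{eq-lowstar}.

For $\delta<\diam(\cF)/2$, a segment starting from $f_0$ shows that $D(\delta)\ge\log2$. Thus $\eps_p(\sigma)\ge\frac12\min\{\diam(\cF),\tau\}$. By Theorem~\ref{thm-up}, and since $\widehat f$ lies in the closure of $\cF$,
\[
R_p(\widehat f,\cF,\sigma)\le C\eps_p(\kappa\sigma)+C\min\{\diam(\cF),\tau\}\le C\eps_p(\sigma).
\]

\subsection{Proof of Theorem~\ref{thm-convex}}
For $g\in\cF$, the set $\cF\cap B(g,100\eta)$ is covered by at most $e^{D(\eta)}$ balls of radius $\eta$ centred in $\cF$. We iterate this and use the monotonicity of $D$. For every integer $J\ge1$, the set $\cF\cap B(g,100^J\eta)$ is then covered by at most $e^{JD(\eta)}$ balls of radius $\eta$, so that
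\begin{equation}\label{eq-chain}
H\big(\cF\cap B(g,100^J\eta),2\eta\big)\le JD(\eta).
\end{equation}
Choose $f$ such that $D(f,\delta)=D(\delta)$. As $\cF$ is convex, $\cK(f,\delta)=\cF\cap B(f,100\delta)$. Applying \eqref{eq-chain} with $\eta=t\delta/2$, we get
\[
H(\cK(f,\delta),t\delta)\le\big(2+\log(2/t)\big)D(t\delta/2)\quad\text{for }t\in(0,1].
\]
Consequently,
\[
\Lambda(f,\delta)\le C+\int_0^1\log\frac{D(t\delta/2)}{D(\delta)}\,dt\le C\Lambda(\delta).
\]
The first assertion now follows from \eqref{eq-lowstar}. For the second, note that $\delta=\eps/2$ satisfies $\delta\le\tau D(\delta)^s$ by monotonicity, and use Theorem~\ref{thm-star} for the upper bound.

\subsection{Proof of Corollary~\ref{cor-poly}}
If $0<\delta\le\tau D(\delta)^s$, then $\delta\le(\tau M^s)^\gamma$. The upper bound thus follows from Theorem~\ref{thm-star}.

For the lower bound, we select a nearly extremal scale, as is customary for inequalities of the type of \citet{Carl}. Assume first that $0<M<+\infty$ and choose $\delta$ with $\delta^\alpha D(\delta)\ge M/2$. Then $D(t\delta)\le2t^{-\alpha}D(\delta)$, hence $\Lambda(\delta)\le2+\alpha$. Choose $\sigma$ so that $\tau=\delta D(\delta)^{-s}$. Since $1-\gamma=\alpha\gamma s$, Theorem~\ref{thm-convex} gives
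\[
\frac{R_p(\cF,\sigma)}{\tau^\gamma}\ge\frac{c\,\delta}{\tau^\gamma\sqrt{2+\alpha}}=\frac{c\,(\delta^\alpha D(\delta))^{\gamma s}}{\sqrt{2+\alpha}}\ge\frac{c\,(M/2)^{\gamma s}}{\sqrt{2+\alpha}}.
\]
The case $M=0$ is trivial. If $M=+\infty$, we apply the above to the bounded convex sets $\cF\cap B(f,r)$, for which $M$ is finite, and let $r$ tend to infinity.

\subsection{Proof of Corollary~\ref{cor-ent}}
Note that $\delta_0=\tau^{1/(1+\alpha s)}$. The upper bound follows from Corollary~\ref{cor-poly}, as $M\le A$.

For the lower bound, we pass from global to local entropy as in \citet{YB}. Let $\delta=\delta_0/2$ and let $J\ge1$ be an integer, depending only on $(a,A,\alpha)$, such that $A(100^J\delta)^{-\alpha}\le a\delta_0^{-\alpha}/2$. Covering $\cF$ by balls of radius $100^J\delta$ and using \eqref{eq-chain}, we get
\[
a\delta_0^{-\alpha}\le H(\cF,\delta_0)\le H(\cF,100^J\delta)+JD(\delta).
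\]
Hence $D(\delta)\ge a\delta_0^{-\alpha}/(2J)$. Since $D(t\delta)\le A(t\delta)^{-\alpha}$, the quantity $\Lambda(\delta)$ is bounded in terms of $(a,A,\alpha)$. We conclude with Theorem~\ref{thm-convex} and the identity $\tau\delta_0^{-\alpha s}=\delta_0$.

\subsection{Proof of Theorem~\ref{thm-sharp}}
We attach to each signal a small label that identifies it. A similar device separates learnability from robust learnability in \citet{BBKL}.

Let $d\ge1$ be the largest integer with $d+2^d\le n$, so that $\log(en)\le4d$. Let $\mathcal V=\{-1/d,1/d\}^d$ and $a=1/(4A)$. We work in $\R^d\times\R^{\mathcal V}$, the remaining coordinates of the model being zero, and set
\[
\cF=\{t\,(v,ae_v):\ t\in[0,1],\ v\in\mathcal V\}.
\]
This model is star-shaped. Given $p$, we choose $\sigma$ so that $\tau=d^{-s}$. By Theorem~\ref{thm-star}, $R_p(\cF,\sigma)>0$.

\medskip\noindent\emph{The minimax risk is small.} Let $f\et=t(v,ae_v)$. Choose $(\widehat t,\widehat v)$ so that $a\widehat te_{\widehat v}$ is nearest, for $|\cdot|_p$, to the second block of $Y$. The vector $w=\widehat te_{\widehat v}-te_v$ has at most two nonzero coordinates and satisfies $a|w|_p\le2|\xi|_p$. The loss of $\widehat t(\widehat v,ae_{\widehat v})$ is at most $(1+a)|w|_1\le8|\xi|_p/a$. Hence
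\[
R_p(\cF,\sigma)\le8\tau/a=32A\,d^{-s}.
\]

\medskip\noindent\emph{Stable estimators have a large risk.} Let $\widetilde f_v$ be the value of $\widetilde f$ at the observation $(v,0)$. We claim that $\E|\widetilde f_v|_1\ge1/2$.

Under (a), take $f\et=(v,ae_v)$ and a single nonzero error, equal to $\pm a$ with equal probabilities, on the coordinate indexed by $v$. The noise level for $p=1$ is $a$, and $Y=(v,0)$ with probability $1/2$. Thus $\E|\widetilde f_v-f\et|_1\le2Aa=1/2$. Under (b), take $f\et=(v,0)$ and no errors, which gives $\E|\widetilde f_v-f\et|_1\le Aa=1/4$. In both cases $|f\et|_1\ge1$, and the claim follows.

Now take $f\et=0$ and $\xi=(v,0)$, with $v$ uniform on $\mathcal V$. These errors are independent and centred, and $\sum_i\E|\xi_i|^p=d^{1-p}=\tau^p$. Therefore
\[
R_p(\widetilde f,\cF,\sigma)\ge\frac12\ge\frac{d^s}{64A}R_p(\cF,\sigma)\ge\frac{\log^s(en)}{128A}R_p(\cF,\sigma).
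\]

\subsection{A convex model with irregular entropy}
The last example shows that the factor involving $\Lambda$ cannot be omitted from Theorem~\ref{thm-convex}.
\begin{exa}\label{exa-had}
Let $N\ge4$ be a power of $2$ and $n=2N$. Let $U$ be an $N\times N$ Hadamard matrix divided by $N$, so that $|U\lambda|_1\le|\lambda|_2$. With $p=2$, $\tau=(\log N)^{-1/2}$ and $a=\sqrt\tau$, consider the convex model
\[
\cF=\{(U\lambda,a\lambda):\ |\lambda|_1\le1\}.
\]
The $N$ points $(Ue_j,ae_j)$ are $1$-separated and have norm at most $2$. Hence $D(1)\ge\log N$ and $\eps_2(\sigma)\ge1$. On the other hand, let $\widehat\lambda$ be the Euclidean projection onto $\{|\lambda|_1\le1\}$ of the second block of $Y/a$. The loss of $(U\widehat\lambda,a\widehat\lambda)$ is at most $|\xi|_2/a+2a$. It follows that $R_2(\cF,\sigma)\le3(\log N)^{-1/4}$.
\end{exa}

\begin{thebibliography}{99}
\bibitem[Baraud(2026)]{B26} Baraud, Y. (2026). Isotonic least squares is robust to heteroscedasticity, unimodal least squares is not. arXiv:2611.17082.
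\bibitem[Baraud and Maillard(2025)]{BM} Baraud, Y. and Maillard, G. (2025). Estimating a regression function under possible heteroscedastic and heavy-tailed errors. Application to shape-restricted regression. arXiv:2506.00852.
\bibitem[Ben-David et~al.(2023)]{BBKL} Ben-David, S., Bie, A., Kamath, G. and Lechner, T. (2023). Distribution learnability and robustness. \emph{Adv. Neural Inf. Process. Syst.}, 36.
\bibitem[Birg\'e(1983)]{Birge83} Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65:181--237.
\bibitem[Birg\'e(2006)]{Birge06} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:273--325.
\bibitem[Bronshtein(1976)]{Bron} Bronshtein, E.~M. (1976). $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17:393--398.
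\bibitem[Carl(1981)]{Carl} Carl, B. (1981). Entropy numbers, $s$-numbers, and eigenvalue problems. \emph{J. Funct. Anal.}, 41:290--306.
\bibitem[Han and Wellner(2019)]{HW} Han, Q. and Wellner, J.~A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319.
\bibitem[Haussler(1995)]{Haussler} Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69:217--232.
\bibitem[Hengartner and Wegkamp(2001)]{HeW} Hengartner, N. and Wegkamp, M. (2001). Estimation and selection procedures in regression: an $L_1$ approach. \emph{Canad. J. Statist.}, 29:621--632.
\bibitem[Kuchibhotla and Patra(2022)]{KP} Kuchibhotla, A.~K. and Patra, R.~K. (2022). On least squares estimation under heteroscedastic and heavy-tailed errors. \emph{Ann. Statist.}, 50:277--302.
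\bibitem[Kur et~al.(2024)]{KGGS} Kur, G., Gao, F., Guntuboyina, A. and Sen, B. (2024). Convex regression in multidimensions: suboptimality of least squares estimators. \emph{Ann. Statist.}, 52.
\bibitem[Le~Cam(1973)]{LeCam} Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1:38--53.
\bibitem[Lechner and Ben-David(2023)]{LB} Lechner, T. and Ben-David, S. (2023). Impossibility of characterizing distribution learning -- a simple solution to a long-standing problem. arXiv:2304.08712.
\bibitem[Li et~al.(2026)]{LHJ} Li, Y., Han, H. and Jun, K.-S. (2026). Sign betting for misspecified regression: variance adaptivity and optimal approximation. arXiv:2610.20903.
\bibitem[Li and Neykov(2026)]{LN} Li, Y. and Neykov, M. (2026). Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
\bibitem[Neykov(2023)]{Neykov} Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory}, 69:1244--1260.
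\bibitem[Peng et~al.(2026)]{PPN} Peng, T., Prasadan, A. and Neykov, M. (2026). Robust mean estimation under star-shaped constraints with heavy-tailed noise. arXiv:2604.05063.
\bibitem[Pisier(1981)]{Pisier} Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.
\bibitem[Prasadan and Neykov(2025)]{PN} Prasadan, A. and Neykov, M. (2025). Characterizing the minimax rate of nonparametric regression under bounded star-shaped constraints. \emph{Electron. J. Stat.}; arXiv:2401.07968.
\bibitem[van~der Vaart and Wellner(1996)]{VW} van~der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\bibitem[Yang and Barron(1999)]{YB} Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 27:1564--1599.
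\bibitem[Yatracos(1985)]{Y85} Yatracos, Y.~G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774.
\bibitem[Yatracos(1989)]{Y89} Yatracos, Y.~G. (1989). A regression type problem. \emph{Ann. Statist.}, 17:1597--1607.
\end{thebibliography}
\end{document}
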